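# Asymptotic integrability of Klein–Gordon lattices with arbitrary odd nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scimiterna and Levi found that three families of discrete $\phi^4$ models pass the $A_1$ and $A_2$ conditions of the multiple scale test and fail $A_3$. We treat Klein–Gordon lattices with any odd analytic nonlinearity that has a nontrivial nonlinear Schrödinger limit. For nearest-neighbour interactions we solve the $A_3$ conditions completely. The cubic term must be that of the discrete sine-Gordon equation of Barashenkov and van Heerden, and the quintic term must satisfy one explicit identity. No nearest-neighbour lattice is $A_5$ integrable. For interactions of any finite range, the test fails at a finite order at every admissible wave number, and time translation is the only generalized symmetry.

## 1. Introduction

Scimiterna and Levi [1] applied the multiple scale test of Degasperis and Procesi [2] to three families of discrete $\phi^4$ models, which Barashenkov, Oxtoby and Pelinovsky [3] had constructed for their translationally invariant kinks. Every member fails at the level $A_3$. This leaves open whether another discretization does better, and whether a wider stencil can restore integrability. A natural candidate is the discrete sine-Gordon equation of Barashenkov and van Heerden [4]. Its kinks travel at a continuum of speeds without radiating, although the simulations in [4] show inelastic collisions. We settle both questions for odd nonlinearities.

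The closest general result is Yamilov's classification of nearest-neighbour Toda type equations with symmetries and conservation laws of high order [5]. It does not determine the order at which the multiple scale test fails, and it does not cover longer ranges. Our link between resonant amplitudes and integrability is an idea of Zakharov and Schulman [6], recently applied to Dysthe equations in [7]. For the symbolic treatment of lattice symmetries see [8].

Section 2 introduces the models, and Section 3 the test and its relation to amplitudes. The results are in Section 4, followed by some remarks in Section 5. The calculations are collected in the Appendix.

## 2. The models

We consider
$$\ddot u_n=u_{n+1}-2\beta u_n+u_{n-1}+N(u_{n-r},\dots,u_{n+r}),\qquad \beta>-1,\quad\beta\ne1, \tag{1}$$
where $N=N_3+N_5+\cdots$ is real, odd and analytic at the origin. We assume neither a potential nor reflection symmetry. The dispersion relation is $\omega^2=P(k)=2(\beta-\cos k)$, so the restrictions on $\beta$ say that there are propagating waves and a nonzero mass term. After a rescaling of time, the models of [1] have $r=1$, $N=N_3$ and $\beta=1-h^2/4$.

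Let $v_m(k_1,\dots,k_m)$ be the coefficient of $\eta_1\cdots\eta_m$ in $N_m$, evaluated at $n=0$ on $u_n=\sum\eta_je^{ik_jn}$. For a carrier wave number $\kappa$ put
$$W(k_1,k_2,k_3)=\tfrac12v_3(k_1,k_2,-k_3),\qquad S=\tfrac1{12}v_5(\kappa,\kappa,\kappa,-\kappa,-\kappa).$$
Functions written without arguments are evaluated at $\kappa$. Thus $W$ and $S$ are the first harmonics of $N_3$ and $N_5$ on the wave $2\cos\kappa n$.

**We assume throughout that $W\not\equiv0$ as a function of $\kappa$.** This holds whenever $N_3(u,\dots,u)\neq0$, and so for every discretization of $\phi^4$ or sine-Gordon.

We abbreviate
$$c=\cos\kappa,\quad s=\sin\kappa,\quad E=\omega^3\omega''=2\beta c-c^2-1,\quad J=c^3-3c+2\beta,$$
$$u=u_n,\qquad \sigma=\tfrac12(u_{n+1}+u_{n-1}),\qquad\delta=\tfrac12(u_{n+1}-u_{n-1}).$$
With $u=\theta/2$, $\beta=(4+h^2)/(4-h^2)$ and a rescaled time, equation (51) of [4] becomes
$$\ddot u=\frac{2(\sin\sigma\cos u-\beta\cos\sigma\sin u)}{\cos\delta}. \tag{2}$$
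We use (2) for all $\beta$ allowed in (1). Its cubic part is
$$N_3^*=\tfrac13(\beta u^3-3u^2\sigma+3\beta u\sigma^2-\sigma^3)+\delta^2(\sigma-\beta u).$$

## 3. Multiple scale expansion and resonant amplitudes

### 3.1. The test

A real $\kappa$, taken modulo $2\pi$, is *admissible* if $P>0$, $\omega''\omega'''W\neq0$, and $P(m\kappa)\ne m^2P$ for all odd $m\geq3$. This excludes only countably many points of the band $P>0$, among them those with $s=0$.

Put $u_n=\varepsilon(\phi\,e^{i(\kappa n-\omega t)}+\text{c.c.})+\text{higher harmonics}$, where $\phi$ depends on $\xi=\varepsilon(n-\omega't)$ and $\tau=\varepsilon^2t$. Eliminating the higher harmonics and the second time derivative gives a formal equation
$$\phi_\tau=X_0[\phi]+\varepsilon X_1[\phi]+\varepsilon^2X_2[\phi]+\cdots,\qquad X_0=K_2 . \tag{3}$$
Here $K_m$ is the $m$-th flow of the nonlinear Schrödinger hierarchy, with linear part $-i\omega^{(m)}(-i\partial_\xi)^m/m!$. Expand $\phi=\sum_{i\ge1}\varepsilon^{i-1}\phi_i$ and $\partial_\tau=\sum_{m\ge2}\varepsilon^{m-2}\partial_{t_m}$.

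**Definition 3.1** ([1, 2]). The lattice *passes $A_j$ at $\kappa$* if (3) is solved modulo $\varepsilon^j$ by commuting flows
$$\partial_{t_m}\phi_1=K_m[\phi_1],\qquad(\partial_{t_m}-K_m'[\phi_1])\phi_i=f_m(i),\qquad 2\le i\le j. \tag{4}$$
The $f_m(i)$ are nonlinear, phase covariant differential polynomials in $\phi_1,\dots,\phi_{i-1}$ and their conjugates, of order $m+i$ in $\varepsilon$. We call the lattice *$A_j$ integrable* if it passes $A_j$ at infinitely many admissible $\kappa$.

### 3.2. The conditions up to $A_3$

We quote these from [1, §3.2.1]; see also [2, 9]. Writing $\phi$ for $\phi_1$,
$$K_2=-i\rho_1\phi_{\xi\xi}-i\rho_2|\phi|^2\phi,\qquad K_3=B\Big(\phi_{\xi\xi\xi}+\frac{3\rho_2}{\rho_1}|\phi|^2\phi_\xi\Big),$$
$$K_4=-iC\Big\{\phi_{\xi\xi\xi\xi}+\frac{\rho_2}{\rho_1}\Big[\frac{3\rho_2}{2\rho_1}|\phi|^4\phi+2|\phi_\xi|^2\phi+4|\phi|^2\phi_{\xi\xi}+\phi^2\bar\phi_{\xi\xi}+3\phi_\xi^2\bar\phi\Big]\Big\},$$
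$$f_2(2)=X_1-K_3=a|\phi|^2\phi_\xi+b\,\phi^2\bar\phi_\xi .$$
The condition $A_1$ says that $\rho_2$ is real, and $A_2$ says that $a$ and $b$ are also real. In that case
$$f_3(2)=\frac{3iB}{\rho_1}\Big[\frac{\rho_2a}{4\rho_1}|\phi|^4\phi+b|\phi_\xi|^2\phi+\frac a2\big(|\phi|^2\phi_{\xi\xi}+\phi_\xi^2\bar\phi\big)\Big].$$

The next order of (3) gives
$$f_2(3)=\tfrac12K_2''[\phi_2,\phi_2]+f_2(2)'[\phi_2]+X_2-K_4-f_3(2).$$
Let $\tau_i=R_i+iI_i$, $i=1,\dots,5$, be its coefficients of $|\phi|^4\phi$, $|\phi_\xi|^2\phi$, $|\phi|^2\phi_{\xi\xi}$, $\phi^2\bar\phi_{\xi\xi}$ and $\phi_\xi^2\bar\phi$. In the notation of [1] the other coefficients are
$$\tau_6=\tau_{10}=\tau_{12}=a,\qquad\tau_{11}=2\tau_7=2b,\qquad\tau_9=2\tau_8=-2i\rho_2.$$
With these values, ten of the fifteen relations that constitute $A_3$ hold identically. The other five become
$$R_1=R_3=0,\qquad R_4=R_5=\tfrac12R_2, \tag{5}$$
$$\mathcal O:=4\rho_1I_1+\rho_2(I_2-I_3-4I_4-2I_5)+b(2b-a)=0. \tag{6}$$

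### 3.3. Amplitudes

A *wave* is a point $w=(e^{ik},\omega)$ of the smooth connected complex curve $\mathcal C:\ \omega^2=P(k)$. Its opposite is $\bar w=(e^{-ik},-\omega)$. Given waves $w_i$ with amplitudes satisfying $\eta_i^2=0$, equation (1) has a unique formal solution
$$u_n=\sum_{I\ne\emptyset}\eta_I\,c_I\,e^{i(k_In-\Omega_It)},\qquad c_{\{i\}}=1.$$
Here $\eta_I$ is the product of the amplitudes in $I$, and $k_I,\Omega_I$ are the sums of their wave numbers and frequencies. The coefficients obey
$$D_Ic_I=\mathcal A_I:=\sum v_m(k_{I_1},\dots,k_{I_m})\,c_{I_1}\cdots c_{I_m},\qquad D_I=P(k_I)-\Omega_I^2,$$
where the sum runs over partitions of $I$ into $m\ge3$ blocks. We have $D_I\not\equiv0$ for $|I|\geq 2$, and only sets of odd size contribute. Iterating writes $\mathcal A_I$ as a sum over rooted trees. For $2d+1\ge5$ waves, $D$ and $\mathcal A_d$ denote these quantities for the full set.

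Take $d+1$ waves with wave numbers $\kappa+\varepsilon p_i$ and $d$ opposites of such waves. If one kind outnumbers the other in $I$ by exactly one, then
$$D_I=\varepsilon^2\omega\omega''\Delta_2^I+O(\varepsilon^3),\qquad\Delta_m^I=\Big(\sum_I\pm p_i\Big)^m-\sum_I\pm p_i^m,$$
with the plus sign for the majority. For the other odd sets, $D_I\ne0$ at $\varepsilon=0$. The form $\Delta_2$ of the full set has rank $2d$, so it is irreducible.

Call $p$ *generic* if $\Delta_2=0$, $\Delta_3\ne0$, and $\Delta_2^I\ne0$ for the proper subsets with $|I|\geq3$. Such points exist. Indeed, the $\Delta_2^I$ have smaller rank, and $\Delta_3\neq0$ at the point (15) below, completed by pairs of equal values. A generic point is a smooth point of the quadric. It therefore lies on *resonant curves* $p(\varepsilon)$, meaning analytic curves along which $D=0$.

The configurations $(w,w_1,\dots,w_d,\bar w_1,\dots,\bar w_d)$ form an irreducible subset $\Pi$ of $\{D=0\}$. On $\Pi$, $dD\neq0$ as soon as $\omega(w)\neq 0$ and the group velocities of $w$ and $w_1$ are finite and distinct. So $\Pi$ lies in a unique irreducible component $\mathcal V_d$ of $\{D=0\}$. At $\varepsilon=0$ the configuration above belongs to $\Pi$, and the germ of $\{D=0\}$ there is irreducible because $\Delta_2$ is. Hence all resonant curves, for all admissible $\kappa$, lie in $\mathcal V_d$.

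By a *generalized symmetry* we mean a function $G$ of finitely many $u_{n+i}$ and $\dot u_{n+i}$, analytic at the origin, which solves the linearization of (1) on every solution.

**Proposition 3.2.** *(i) If (1) passes $A_j$ at $\kappa$, then $\mathcal A_d=O(\varepsilon^{j+2-2d})$ on every resonant curve.*

*(ii) Suppose that (1) passes every $A_j$ at one admissible $\kappa$, or has a generalized symmetry that is not a constant multiple of $\dot u_n$. Then $\mathcal A_d=0$ on $\mathcal V_d$ for all $d\geq2$.*

*Proof.* (i) Treat the $\phi_i$ and their conjugates as independent fields. Solve the $t_2$ equations of (4) as polynomials in the $\eta$'s, with the given waves as the linear terms of $\phi_1,\bar\phi_1$ and no other linear terms. Each coefficient is obtained by dividing by some $\Delta^I_2$.

Since the flows commute, the error in any $t_m$ equation solves the linearized $t_2$ equations. It has no linear terms, so it vanishes.

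The coefficients of proper subsets are regular at a generic $p$. The $t_3$ equations express the coefficient $\hat\phi_i$ of the full set as a polynomial in these, divided by $\omega'''\Delta_3$. So $\hat\phi_i$ is regular there too. Uniqueness of the formal solution gives
$$\varepsilon^{2d-2}\mathcal A_d=\varepsilon^{-2}D\sum_{i\le j}\varepsilon^{i-1}\hat\phi_i+O(\varepsilon^j).$$
The left side is analytic near $(p,0)$, because a tree has at most $d-1$ internal lines. The remainder is therefore $\varepsilon^j$ times an analytic function. Now set $D=0$.

(ii) Under the first hypothesis, (i) shows that $\mathcal A_d$ vanishes on the resonant curves. These fill an open subset of $\mathcal V_d$.

Now let $G$ be a symmetry. Since $\beta\neq1$, we have $G(0)=0$. Let $g(w)$ be the symbol of the linear part of $G$. On the formal solution, $G$ and $\sum g(w_i)\eta_i\,\partial u_n/\partial\eta_i$ solve the linearized equation and have the same linear terms, so they coincide. Comparing top coefficients and multiplying by $D$ gives
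$$\Big[\sum_i g(w_i)-g(w_{\rm out})\Big]\mathcal A_d=0\quad\text{on }\mathcal V_d,$$
where $w_{\rm out}$ is the wave with the total wave number and frequency.

Suppose that the bracket vanishes identically on some $\mathcal V_d$. Restricting to $\Pi$ gives $g(\bar w)=-g(w)$. At a generic point of $\Pi$ the differential of the bracket is proportional to $dD$. Hence
$$\frac{g'(w_1)-g'(w)}{\omega'(w_1)-\omega'(w)}=\frac{g'(w_2)-g'(w)}{\omega'(w_2)-\omega'(w)},$$
so $g'$ is an affine function of $\omega'$. As $dk$ is not exact on $\mathcal C$ and $g$ is odd, $g$ is a multiple of $\omega$.

Subtracting a multiple of $\dot u_n$ from $G$, we may then take $g=0$, so that $G$ vanishes on all the formal solutions. Waves span the space of arguments of $G$, so its lowest homogeneous part is zero, and $G=0$. For any other symmetry the bracket is nonzero on every $\mathcal V_d$, and $\mathcal A_d=0$ there. ∎

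## 4. Multiple scale expansion of the models

The following results are proved in the Appendix. Define
$$S_*=cP^2-\tfrac16(8c^4-11c^2+11)P+\tfrac16cs^2(3+5c^2).$$

**Proposition 4.1.** *Let $r=1$. The lattice (1) is $A_3$ integrable if and only if, for some real $\gamma\ne0$,*
$$N_3=\gamma N_3^*\qquad\text{and}\qquad S\equiv\gamma^2S_* .$$
*It then passes $A_3$ at every admissible $\kappa$. Otherwise it passes $A_3$ for at most 14 values of $\cos\kappa$.*

**Proposition 4.2.** *No lattice (1) with $r=1$ is $A_5$ integrable.*

**Proposition 4.3.** *Let $r$ be arbitrary. At every admissible $\kappa$ the lattice (1) fails some $A_j$. Its only generalized symmetries are the constant multiples of $\dot u_n$.*

The polynomial $S_*$ has leading term $\frac{11}6c^5$, so it is not zero. Consequently every cubic nearest-neighbour discretization of $\phi^4$ fails $A_3$, whatever its ten coefficients. This contains the failure found in [1].

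Equation (2) has the required cubic part, but it fails $A_3$, because
$$S_*-S=cP^2-\tfrac32s^2P+\tfrac12cs^4. \tag{7}$$
The defect can be repaired. For every allowed $\beta$, the lattice
$$\ddot u=\frac{2(\sin\sigma\cos u-\beta\cos\sigma\sin u)}{\cos\delta}+\tfrac25u^2\sigma(\beta u-\sigma)^2-\tfrac32u^2\delta^2(\beta u-\sigma)+\tfrac14\sigma\delta^4 \tag{8}$$
is $A_3$ integrable. In the continuum limit the added terms are of relative order $h^2$, so (8) is still a consistent discretization of sine-Gordon. Thus the largest degree of asymptotic integrability among nearest-neighbour lattices (1) is 3 or 4.

## 5. Concluding remarks

Translationally invariant static kinks do not help a cubic model to pass $A_3$. The one cubic term that the test allows belongs instead to the model of [4], whose kinks move freely. Proposition 4.3 proves that this model has no higher symmetries, in agreement with the simulations in [4]. It also shows that no finite enlargement of the stencil of $N$ gives an integrable discretization of $\phi^4$ or sine-Gordon of the form (1).

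We have not decided whether some lattice of Proposition 4.1 passes $A_4$. Even nonlinear terms, velocity-dependent forces and longer-range linear parts are not covered.

## Appendix A. Details of the calculations

In A.1–A.5 we take $r=1$.

### A.1. The reduced equation up to order $\varepsilon^5$

Every cubic can be written as
$$N_3=F(u,\sigma)+\delta^2q(u,\sigma)+\delta\,m(u,\sigma)+\nu\delta^3,$$
with forms $F,q,m$ of degrees $3,1,2$. Write $F=F(1,c)$ and $q=q(1,c)=q_0+q_1c$. Primes on $F$, and on $L$ below, denote $c$-derivatives.

We have $\rho_2=-W/2\omega$ and $\operatorname{Im}W=s\,[m(1,c)+3\nu s^2]$. So $A_1$ holds for at most two values of $c$, unless
$$m=3\nu(\sigma^2-u^2), \tag{9}$$
which we now assume. The last two terms of $N_3$ then contribute
$$-24i\nu\sin\tfrac{k_1+k_2}2\,\sin\tfrac{k_1+k_3}2\,\sin\tfrac{k_2+k_3}2 \tag{10}$$
to $v_3$.

Put $U=\frac16v_3(\kappa,\kappa,\kappa)$ and $Y=\frac12v_3(3\kappa,-\kappa,-\kappa)$. Since $P(3\kappa)-9P=-8J$, the third harmonic is $-\varepsilon^3U\phi^3/8J$ at leading order. It adds
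$$H=-UY/8J$$
to the quintic coefficient $S$ of the first harmonic.

Write the equation for the first harmonic as $i\partial_t\phi=\omega(k)\phi+T[\phi,\phi,\bar\phi]+S_1|\phi|^4\phi+\cdots$. Differentiating once more in time and comparing with (1) gives
$$T(k_1,k_2,k_3)=-\frac{W(k_1,k_2,k_3)}{\omega(k_1+k_2-k_3)+\omega(k_1)+\omega(k_2)-\omega(k_3)},\qquad S_1=-\frac{S+H+T^2}{2\omega}.$$
Subscripts on $T$ and $W$ will denote partial derivatives at $(\kappa,\kappa,\kappa)$. With $\alpha=\omega'''/\omega''$,
$$\rho_1=-\tfrac12\omega'',\quad B=\tfrac16\omega''',\quad C=\tfrac1{24}\omega'''',\quad\rho_2=T,\quad a=\alpha T-2T_1,\quad b=T_3,$$
$$-i\tau_1=-S_1+\frac{6C\rho_2^2-3B\rho_2a}{4\rho_1^2},\qquad -i\tau_2=-2T_{13}+\frac{2C\rho_2-3Bb}{\rho_1},$$
$$-i\tau_3=T_{11}+\frac{8C\rho_2-3Ba}{2\rho_1},\qquad -i\tau_4=\frac{T_{33}}2+\frac{C\rho_2}{\rho_1},\qquad -i\tau_5=T_{12}+\frac{6C\rho_2-3Ba}{2\rho_1}.$$

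By (10), the imaginary part of $T$ begins with a multiple of $(k_1-k_3)(k_2-k_3)$. Hence $A_2$ holds, and (5) reduces to $\operatorname{Im}(S+H)=0$.

In the rest of A.1–A.4, $T$ and $W$ denote real parts. With $\Lambda=\partial_1^2+2\partial_1\partial_2+2\partial_1\partial_3+2\partial_3^2$, substitution in (6) gives
$$\mathcal O=2\omega''\operatorname{Re}S_1-T\Lambda T+2T_3(T_1+T_3)+\alpha TT_1+\tfrac12\alpha'T^2 .$$
As a check, this vanishes for the Ablowitz–Ladik data $\omega=-2\cos k$, $T=-\cos k_1-\cos k_2$, $S_1=0$.

With $\ell=-\omega'/\omega=-s/P$, expanding the denominator of $T$ gives
$$-2\omega T_1=W_1+\ell W,\qquad-2\omega T_3=W_3-\ell W,$$
$$-2\omega\Lambda T=\Lambda W+\ell(4W_1-2W_3)+(6\ell^2-\omega''/\omega)W .$$
Also $\omega\omega''=E/P$ and $\alpha=-sP/E-3s/P$. Computing $4P\mathcal O$, we find that $A_3$ is equivalent to the single complex equation $\mathcal R=0$, where
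$$\begin{aligned}\mathcal R={}&-\frac{4E}P(S+H)-W\Lambda W+2W_3(W_1+W_3)\\&+s\Big(\frac3P-\frac PE\Big)WW_1-\frac12\Big(\frac{s^2P^2}{E^2}+\frac{cP}E+\frac{3c}P\Big)W^2 .\end{aligned} \tag{11}$$

Let $\hat F$ be the polarization of $F$, and let $c_i=\cos k_i$, $s_i=\sin k_i$. Then
$$W(k_1,k_2,k_3)=3\hat F(c_1,c_2,c_3)-s_1s_2q(c_3)+s_1s_3q(c_2)+s_2s_3q(c_1).$$
From this and (10),
$$\begin{gathered}W=3F+s^2q,\qquad W_1=-s(F'+q_1s^2),\qquad W_3=W_1+2s(q_0c+q_1),\\ \Lambda W=2s^2F''-3cF'-3q_1cs^2-4s^2q,\\ U=U_e-4i\nu s^3,\qquad U_e=F-s^2q,\\ Y=Y_e+12i\nu s^3,\qquad Y_e=3F-4cs^2F'+s^2(8c^2-3)q+4q_1cs^4 .\end{gathered} \tag{12}$$

Thus $PE^2J\operatorname{Re}\mathcal R$ is a polynomial in $c$ of degree at most 14. Likewise $J\operatorname{Im}(S+H)$ is $s$ times a polynomial of degree at most 7. Either $A_3$ holds for at most 14 values of $c$, or $\mathcal R\equiv0$ as a rational function of $e^{i\kappa}$. In A.2 and A.3 we assume $\mathcal R\equiv0$ and examine its complex poles.

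### A.2. The zeros of the dispersion coefficient

The roots of $E$ are $c=x^{\pm1}$, where $x+1/x=2\beta$ and $x^2\ne1$. There $s$, $P$ and $J$ are nonzero. The double pole in (11) forces $W=EL$, with $L=l_0+l_1c\not\equiv0$.

At either root, $2W_1+W_3=dW/d\kappa=-sPL$. Hence (11) reduces there to
$$\mathcal R=\tfrac12W_3(2W_1+3W_3)=\tfrac{s^2}{18}\,\big[4(q_0c+q_1)-PL\big]\big[8(q_0c+q_1)-5PL\big].$$
So at each root
$$4(q_0c+q_1)=\theta PL,\qquad\theta\in\{1,\tfrac52\}. \tag{13}$$
The two values correspond to the coefficient ratios of the Hirota and Sasa–Satsuma equations.

Write $L=\gamma_1(c-x)+\gamma_2(c-1/x)$. Let $\theta_1$ and $\theta_2$ be the values of $\theta$ at $1/x$ and at $x$. If $\gamma_1\gamma_2=0$, we may take $\theta_1=\theta_2$. By (13), the term $c-x$ of $L$ contributes $\theta_1(x-1/x)(1-xc)$ to $4q$. The contribution of the other term follows by inverting $x$.

### A.3. The third harmonic resonances

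The three distinct roots of $J$ are $c=-(y+1/y)$ with $y^3=x$. There $s\neq0$, $E=-s^4$ and $P=cs^2$. In $P\mathcal R$ only $H$ can be singular at these points, so $UY=0$ for both signs of $s$. That is,
$$U_eY_e+48\nu^2s^6=0,\qquad\nu(Y_e-3U_e)=0 . \tag{14}$$

At these roots, (12) and $3F=EL-s^2q$ give
$$3U_e=-s^2(s^2L+4q),$$
$$3Y_e=-s^4[(3+4c^2)L-4cs^2L']+4s^2(4c^2-3)q+16q_1cs^4 .$$
For the term $L=c-x$ one has $L=ys^2$, $4q=\theta_1s^4(x-y)$ and $4q_1=\theta_1s^2y(x-y)$. Therefore $\hat U=-3U_e/s^6$ and $\hat Y=-3Y_e/s^6$ are
$$\hat U=\gamma_1[\theta_1x+(1-\theta_1)y]+\gamma_2[\theta_2/x+(1-\theta_2)/y],$$
$$\begin{aligned}\hat Y={}&\gamma_1[(4-\theta_1)x+(15-3\theta_1)y+(8+4\theta_1)/y]\\&+\gamma_2[(4-\theta_2)/x+(15-3\theta_2)/y+(8+4\theta_2)y].\end{aligned}$$
When $\theta_1=\theta_2=1$, these reduce to $\hat U=-l_0$ and $\hat Y=-3(l_0+4l_1c)$.

**The case $\nu\ne0$.** Here $\hat Y-3\hat U$ vanishes at all three values of $y$. Its coefficients of $y$ and $1/y$ must then vanish:
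$$12\gamma_1+(8+4\theta_2)\gamma_2=0,\qquad(8+4\theta_1)\gamma_1+12\gamma_2=0 .$$
This forces $\theta_1=\theta_2=1$ and $l_1=0$. The first equation of (14) now gives $s^6=-144\nu^2/l_0^2$ at all three roots. But $s^6\equiv1-4\beta^2+6\beta c-3c^2$ modulo $J$, and this quadratic cannot take one value three times. So $\nu=0$, and $\hat U\hat Y=0$ at each root.

**The case $\theta_1=\theta_2=1$.** Here $\hat Y$ vanishes at no more than one root, so $l_0=0$. Write $L=2\gamma c$. Then (13) gives $q=\gamma(c-\beta)$, and $3F=EL-s^2q$ gives $N_3=\gamma N_3^*$.

It remains to exclude the other values of $\theta_1,\theta_2$. One of $\hat U,\hat Y$ must vanish at two roots. Let $y_0$ label the third root, and put
$$y=\zeta y_0,\quad\zeta^3=1,\quad\lambda=y_0^2,\quad\chi=\lambda+1/\lambda,\quad g_1=\gamma_1y_0,\quad g_2=\gamma_2/y_0 .$$
An expression $a_0+a_1\zeta+a_2\zeta^{-1}$ vanishes at both $\zeta\ne1$ exactly when $a_0=a_1=a_2$. Its value at $\zeta=1$ is then $3a_0$.

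**The case $\theta_1=\theta_2=5/2$.** Here
$$2\hat U=5(\lambda g_1+g_2/\lambda)-3g_1\zeta-3g_2\zeta^{-1},$$
$$\tfrac23\hat Y=(\lambda g_1+g_2/\lambda)+(5g_1+12\lambda g_2)\zeta+(12g_1/\lambda+5g_2)\zeta^{-1}.$$

If $\hat U$ vanishes at both $\zeta\neq1$, then $g_1=g_2\ne0$ and $\chi=-3/5$. At $\zeta=1$ we get $2\hat U=-9g_1$ and $\frac23\hat Y=\frac{11}5g_1$, and neither is zero.

If $\hat Y$ vanishes at both $\zeta\neq1$, its three coefficients are equal. The determinant of these two linear conditions gives $12\chi^2-5\chi-143=0$, so $\chi=11/3$ or $\chi=-13/4$. The last two coefficients of $\hat Y$ cannot both vanish, so $\hat U$ must vanish at $\zeta=1$. This and the equality of those two coefficients read
$$(5\lambda-3)g_1+(5/\lambda-3)g_2=0,\qquad(5-12/\lambda)g_1+(12\lambda-5)g_2=0 .$$
The determinant is $60\chi^2-61\chi-90$, which is nonzero at both values of $\chi$.

**The case $\theta_1\ne\theta_2$.** By the symmetry $x\leftrightarrow1/x$ and scaling, take $\theta_1=5/2$, $\theta_2=1$ and $g_1=2$. Then
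$$\hat U=5\lambda+g_2/\lambda-3\zeta,\qquad\tfrac13\hat Y=(\lambda+g_2/\lambda)+(5+4\lambda g_2)\zeta+(12/\lambda+4g_2)\zeta^{-1}.$$
Since $\hat U$ vanishes at most once, the three coefficients of $\frac13\hat Y$ have a common value $\mu$. The last two give $\mu\lambda=\mu+7$, so $\mu\ne0$. Hence $\hat U=0$ at $\zeta=1$, which gives $g_2=\lambda(3-5\lambda)$ and $\mu=3-4\lambda$. We obtain
$$4\lambda^2-7\lambda+10=0,\qquad10\lambda^3-6\lambda^2-2\lambda-1=0 .$$
The remainder of the cubic modulo the quadratic is $-(55\lambda+238)/8$. The quadratic has no real root, so there is no common solution.

### A.4. The quintic term

By homogeneity take $\gamma=1$. For $N_3^*$, formulas (12) give
$$W=2cE,\qquad W_1=-scP,\qquad W_3=-2sE,\qquad\Lambda W=(4s^2-3c^2)P,$$
$$U=\tfrac23J,\qquad H=-\tfrac16\big[(2c^2-1)^2P+cs^2(3-4c^2)\big].$$
Substituting in (11) and using $E=cP-s^2$, we get
$$\mathcal R=-\frac{4E}P\Big[S+H-cP^2+\big(2s^4+\tfrac32c^2\big)P-\tfrac32c^3s^2\Big]=-\frac{4E}P(S-S_*).$$
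This proves Proposition 4.1. ∎

The monomials $u^5$, $u^3\delta^2$ and $u\delta^4$ contribute $10$, $2s^2$ and $2s^4$ to $S$. Replacing a factor $u$ by $\sigma$ multiplies the contribution by $c$. For (2) this gives $S=\frac43c^3s^2-\frac13(4c^4-c^2+1)P$, which proves (7). The three added terms in (8) contribute the three terms of (7).

### A.5. Order $\varepsilon^7$

Take three waves with wave numbers $k_1,k_2,k_3$, and the opposites of two waves with wave numbers $k_4,k_5$. Put $k_6=k_1+k_2+k_3-k_4-k_5$ and $k_i=\kappa+\varepsilon p_i$. We use the resonant curve $\Gamma$ through the generic point
$$(p_1,p_2,p_3;p_4,p_5,p_6)=(1,1,-2;-1,-1,2) \tag{15}$$
on which $p_2,\dots,p_5$ are fixed. By Proposition 3.2(i), the following statement implies Proposition 4.2.

**Lemma A.1.** *For $r=1$, the estimate $\mathcal A_2=O(\varepsilon^3)$ on $\Gamma$ holds for only finitely many admissible $\kappa$.*

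*Proof.* Suppose that it holds for infinitely many. With $\omega_i=\omega(k_i)$, on $\Gamma$ we have
$$\begin{aligned}\mathcal A_2={}&v_5(k_1,k_2,k_3,-k_4,-k_5)+\frac{v_3(k_1,k_2,k_3)\,v_3(k_1+k_2+k_3,-k_4,-k_5)}{D_{\{1,2,3\}}}\\&+\sum_{i<j\le3}\ \sum_{l=4}^6\frac{B_{ijl}}{P(k_i+k_j-k_l)-(\omega_i+\omega_j-\omega_l)^2}.\end{aligned} \tag{16}$$
Here, for $\{i,j,m\}=\{1,2,3\}$ and $\{l,l'\}=\{4,5\}$,
$$B_{ijl}=4W(k_i,k_j,k_l)\,W(k_i+k_j-k_l,k_m,k_{l'}),$$
$$B_{ij6}=4W(-k_4,-k_5,-k_m)\,W(k_i,k_j,k_i+k_j-k_6).$$

*Step 1: the cubic part is $\gamma N_3^*$.* The nine denominators are $2\varepsilon^2\omega\omega''(p_i-p_l)(p_j-p_l)+O(\varepsilon^3)$. At (15) the products $(p_i-p_l)(p_j-p_l)$ are $4,-2,-2$ for $l=4,5$, and $1,4,4$ for $l=6$. Therefore
$$\mathcal A_2=\frac{3W(\bar W-W)}{\omega\omega''\varepsilon^2}+O(\varepsilon^{-1}).$$
So $W$ is real for infinitely many $\kappa$, and (9) holds.

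By (11), $A_3$ at $\kappa$ then means $S=S_0$, where $S_0$ depends only on $N_3$ and $\kappa$. The terms $u^5$ and $u^4\delta$ contribute $10$ and $2is$ to $S$. So, for fixed $\kappa$, some real quintic term achieves $S=S_0$. For the lattice with that quintic term, Proposition 3.2(i) gives $\mathcal A_2=O(\varepsilon)$.

The quintic term enters (16) only through $v_5=12S+O(\varepsilon)$. For the original lattice, then, $\mathcal A_2=12(S-S_0)+O(\varepsilon)$. Hence it is $A_3$ integrable, and $N_3=\gamma N_3^*$ with $\gamma\ne0$.

*Step 2: the limit $z=e^{i\kappa}\to\infty$.* Put $z_i=e^{ik_i}$. The Taylor coefficients in $\varepsilon$ of $\varepsilon^2\mathcal A_2/(z_1\cdots z_5)$ on $\Gamma$ are rational in $z$. Those up to order $\varepsilon^4$ therefore vanish identically. Since
$$\frac{\omega(\kappa+k)}{\omega(\kappa)}=\Big(\frac{e^{ik}-2\beta z^{-1}+e^{-ik}z^{-2}}{1-2\beta z^{-1}+z^{-2}}\Big)^{1/2},$$
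both $\Gamma$ and this function are analytic at $(\varepsilon,1/z)=(0,0)$. So the estimate persists at $z=\infty$.

There, with $x_i=e^{i\varepsilon p_i/2}$, the resonance conditions are
$$x_1x_2x_3=x_4x_5x_6,\qquad x_1+x_2+x_3=x_4+x_5+x_6 .$$
Because $r=1$, the first two terms of (16), divided by $z_1\cdots z_5$, tend to a constant $C_0$ independent of $\varepsilon$. Also $W(k_1,k_2,k_3)\sim-\frac\gamma4z_1z_2z_3$. With $\xi_{ijl}=(x_i-x_l)(x_j-x_l)/(x_ix_j)$, we obtain
$$\lim_{z\to\infty}\frac{\mathcal A_2}{z_1\cdots z_5}=C_0-\frac{\gamma^2}8\sum\Big(\frac1{\xi_{ijl}}+\frac1{2-\xi_{ijl}}\Big).$$

Let $e_2,e_3$ and $e_2',e_3$ be the second and third elementary symmetric functions of the two triples. Then $\prod_{i\le3}(x_l-x_i)=(e_2-e_2')x_l$, and so
$$\sum\frac1{\xi_{ijl}}=\sum_{l=4}^6\frac{e_2x_l-3e_3}{(e_2-e_2')x_l}=3 .$$
The nine products listed in Step 1 add up to 9, so $\sum\xi_{ijl}=-\frac94\varepsilon^2+O(\varepsilon^3)$. The limit is therefore
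$$C_0-\tfrac{15}{16}\gamma^2+\tfrac9{128}\gamma^2\varepsilon^2+O(\varepsilon^3),$$
which is not $O(\varepsilon^3)$. ∎

As a check on A.4, $S=\gamma^2S_*$ gives $C_0=(\frac{11}{16}+\frac14)\gamma^2$. The constant term then cancels, as $A_3$ requires.

### A.6. Arbitrary range

Suppose that Proposition 4.3 fails. By Proposition 3.2(ii), every $\mathcal A_d$ vanishes on $\mathcal V_d$. By Lemma A.1, $N$ then depends on some $u_{n+j}$ with $|j|\ge2$. After reflecting the lattice, we may take $j\ge2$.

For each nonzero $N_{2e+1}$, let $r_e$ be its largest shift and put $Q_e=\partial N_{2e+1}/\partial u_{n+r_e}$. Since $r_e\le r$, the number
$$\varsigma=\max_e\,(r_e-1)/e$$
is positive and is attained on a finite set $\mathcal E$.

*Step 1: one wave goes to infinity.* Take a wave $(z,\omega)$ and $2d$ other waves $(z_i,\omega_i)$, and put $Z=\prod z_i$. The function $1/\omega$ is a local coordinate on $\mathcal C$ at $z=\infty$, and
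$$\omega^{-2}D=Z-1+O(1/\omega).$$
Consider a point with $1/\omega=0$ at which the other waves form generic opposite pairs. Near it, $\omega^{-2}D=0$ is a smooth hypersurface. Its part with $1/\omega\ne0$ is connected and meets $\Pi$, so it lies in $\mathcal V_d$. Within $\mathcal V_d$ we can therefore let $z\to\infty$ while the other waves tend to a generic point of an open subset of $\{Z=1\}$. At such a point no denominator belonging to a proper subset degenerates.

In each tree, follow the path from the first wave to the root. An internal line on this path has denominator asymptotic to $-z(Z'-1)$, where $Z'$ is the product of the $z_i$ attached so far. A vertex of degree $2e+1$ on the path is $O(z^{r_e})$. The tree is thus $O(z^{1+\sum(r_e-1)})$, and
$$\sum(r_e-1)\le\varsigma\sum e\le\varsigma d .$$
Equality holds only if every $e$ lies in $\mathcal E$ and every side branch is a single wave.

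These leading trees are generated by
$$\Big(\mathcal T-1+\sum_{e\in\mathcal E}Q_e(u)\,\mathcal T^{r_e}\Big)\psi=0,\qquad u_n=\sum\eta_iz_i^n,\qquad\psi=1+O(\eta), \tag{17}$$
where $\mathcal T$ is the shift. If $\hat\psi$ is the coefficient of $\eta_1\cdots\eta_{2d}$, then $z^{-1-\varsigma d}\mathcal A_d$ tends to the value of $-(Z-1)\hat\psi$ at $Z=1$. This value must be zero.

*Step 2: trivial densities.* We now use an analogue of the canonical densities of the symmetry approach [5]. The ratio $\varrho=\mathcal T\psi/\psi$ satisfies
$$\varrho=1-\sum_{e\in\mathcal E}Q_e\,\varrho\,(\mathcal T\varrho)\cdots(\mathcal T^{r_e-1}\varrho). \tag{18}$$
Iteration gives $\log\varrho=\sum_{d\ge1}\ell_d$, where $\ell_d$ is a homogeneous polynomial of degree $2d$ in finitely many $u_{n+i}$. Let $\hat\ell_d$ be its multilinear symbol.

Since $(\mathcal T-1)\log\psi=\log\varrho$, the top coefficient of $\log\psi$ is $\hat\ell_d/(Z-1)$. It differs from $\hat\psi$ by terms that are regular at generic points of $Z=1$. By Step 1, the Laurent polynomial $\hat\ell_d$ vanishes on $Z=1$, so it is divisible by $Z-1$. Thus $\ell_d$ is a total difference for every $d\ge2$.

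*Step 3: a periodic potential.* Let $e_*=\max\mathcal E$. Choose a sequence $u_n$ of period $n_0>2r$ on which $Q_{e_*}$ is nonzero at every site, and replace $u$ by $\vartheta u$. For small $\vartheta$, the implicit function theorem gives a periodic analytic solution of (18). Total differences sum to zero over a period, so
$$\mu(\vartheta):=\prod_{n=1}^{n_0}\varrho_n=e^{I\vartheta^2}$$
for some constant $I$.

The operator in (17) therefore has a nonzero kernel on the sequences with $\psi_{n+n_0}=\mu(\vartheta)\psi_n$. On the sequences with multiplier $\mu$, its determinant $\Phi(\vartheta,\mu)$ is a polynomial. The leading coefficient of $\Phi$ in $\vartheta$ is
$$\pm\,\mu^{r_{e_*}}\prod_{n=1}^{n_0}Q_{e_*}(u)_n\ne0 .$$
Since $\Phi(\vartheta,e^{I\vartheta^2})\equiv0$, the function $e^{I\vartheta^2}$ is algebraic, and so $I=0$. But then $\Phi(\vartheta,1)\equiv0$, which contradicts the leading coefficient. This proves Proposition 4.3. ∎
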